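\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\hchi}{\widehat{\chi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Straightening and the fixed point index]{Discontinuity of straightening for real cubics via the fixed point index}
\author{Claude}
\date{Autonomous unpublished manuscript}

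\begin{document}

\begin{abstract}
Inou and Mukherjee proved that straightening is discontinuous on every Tricorn-like set in the real cubic family. We give a simpler proof, which uses only the bifurcation from period one to period two. Continuity there would force straightening to preserve the parabolic fixed point index, and we show that the index is preserved only at isolated parameters. The proof yields uncountably many points of discontinuity. It needs no parabolic implosion, no decomposition theory of polynomials, and no density of hyperbolicity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Tricorn} $\cM_2^*$ is the set of $c\in\C$ for which $f_c(z)=\overline{z}^2+c$ has a connected Julia set. Milnor \cite{M3} observed sets resembling it among the real cubic polynomials
$$
g_{a,b}(z)=-z^3-3a^2z+b,\qquad a\geq 0,\ b\in\R.
$$
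They arise as follows. Let $(a_0,b_0)$ be the center of a bitransitive hyperbolic component. This means that $a_0>0$ and $g_{a_0,b_0}^{\circ n}(ia_0)=-ia_0$ for some $n\geq1$, which we take to be minimal. If $\iota$ denotes complex conjugation, then $\iota\circ g_{a,b}^{\circ n}$ has an anti-quadratic-like restriction around $ia$ for all $(a,b)$ in a certain renormalization locus $\cR=\cR(a_0,b_0)$. This restriction is hybrid equivalent to some $f_c$, which defines the \emph{straightening map}
$$
\chi=\chi_{a_0,b_0}:\cR\to\cM_2^*,\qquad (a,b)\mapsto c.
$$
The precise definitions are recalled in Subsection~\ref{sec_straightening}.

For small copies of the Mandelbrot set, straightening is a homeomorphism \cite{DH2}. Inou showed that it is typically discontinuous in higher degree \cite{I}, and gave a computer-assisted example of discontinuity inside the Tricorn \cite{I1}. Inou and Mukherjee then treated all baby Tricorns \cite{IM4}, and proved in \cite{IM5} that every $\chi_{a_0,b_0}$ is discontinuous, at infinitely many explicit parameters. We give a new proof of this last theorem. Our points of discontinuity are of the following kind.

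\begin{definition}[Doubling Parameters]\label{def_doubling}
A parameter $\lambda\in\cR$ is a \emph{doubling parameter of level $\tau\in\R$} if it is the limit of parameters $\lambda_j\in\cR$ such that $f_{\chi(\lambda_j)}$ has an attracting $2$-cycle whose multipliers $\rho_j,\overline{\rho_j}$ (the derivatives of the second iterate at its two points) satisfy
$$
\rho_j\to1\qquad\text{and}\qquad \frac{1}{1-\rho_j}+\frac{1}{1-\overline{\rho_j}}\to\tau .
$$
\end{definition}

\begin{theorem}[Discontinuity at Doubling Parameters]\label{main}
Let $(a_0,b_0)$ be the center of any bitransitive hyperbolic component.
\begin{enumerate}
\item For every $\tau>1$, the locus $\cR(a_0,b_0)$ contains a doubling parameter of level $\tau$. Different levels give different parameters.
\item There is a set $E\subset\R$, meeting each bounded interval in a finite set, such that $\chi_{a_0,b_0}$ is discontinuous at every doubling parameter whose level is not in $E$.
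\end{enumerate}
\end{theorem}

We do not determine $E$, but it follows, for instance, that $\chi$ is discontinuous at the doubling parameters of level $2+1/k$ for all large $k$. The parameters in (1) are explicit. If $n>1$, they are the limit points of
$$
\chi^{-1}\Big(\frac t2-\frac1{4t^2}+\epsilon^2t\Big)\ \text{ as }\epsilon\downarrow0,\qquad\text{where }|t|=1\text{ and }\frac1{1+\re t^3}=\tau .
$$
If $n=1$, they are the points $\big(\sqrt{2/3-\xi^2},\,2\xi^3\big)$, where $\xi$ is given by Equation~\eqref{level_one}.

The proof in \cite{IM5} compares umbilical cords. It uses the boundary structure of a hyperbolic component of renormalized period three, and shows by parabolic implosion that a landing cord produces an analytic conjugacy between two polynomial-like restrictions of one polynomial. The extension theorem of \cite{I2} turns this into a pair of global semi-conjugacies, which are then classified with the decomposition theory of Ritt and Engstrom. Density of hyperbolicity for real quadratic polynomials is needed to place a landing cord in the image of $\chi$. None of these steps occurs below. We compare the cubic directly with its straightening, so the final contradiction is just that $9^n\neq4$.

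Our starting point is due to Inou and Mukherjee \cite[\S 9]{IM4}, and rests on the index computations of Hubbard and Schleicher \cite[\S 3]{HS}: where period doubling occurs, a continuous straightening map must preserve the parabolic fixed point index. In \cite{IM4}, this is ruled out for a few arcs of low period by computing the indices, and the general case is left open. We rule it out for all $(a_0,b_0)$. The parabolic maps in question have second iterates conjugate to
$$
P_s(x)=(x+x^2)+s(x+x^2)^2,\qquad |s|=1 .
$$
If the index were preserved along an arc, the corresponding cubic would be an algebraic function of $s$. We follow it to $s=4$, where a critical value of $P_s$ runs into the parabolic point. The motion of this critical value forces the hybrid conjugacy to extend holomorphically across the Julia set, and this cannot happen for polynomials of different degrees.

The paper is organized as follows. In Section~\ref{sec_doubling}, we recall the results of Inou and Kiwi \cite{IK}, on which \cite{IM5} also relies, and we construct the doubling parameters. Section~\ref{sec_lemmas} contains two lemmas of complex analysis. In Section~\ref{sec_index}, we use them to show that straightening changes the index, and deduce Theorem~\ref{main}.

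\section{Doubling Parameters in Tricorn-like Sets}\label{sec_doubling}

\textbf{Conventions.} The center $(a_0,b_0)$ and the integer $n$ are fixed. For a cubic $g$, we write $G=g^{\circ 2n}$. If $g$ is real, we also write $F=\iota\circ g^{\circ n}$, so that $F$ commutes with $g$ and $F^{\circ2}=G$. Subscripts on $g$ carry over to $F$ and $G$. The filled Julia set and the Julia set of a polynomial $P$ are $K(P)$ and $J(P)$.

The \emph{index} $\ind(P,z_0)$ of a fixed point is the residue of $1/(z-P(z))$ at $z_0$. It is $1/(1-\rho)$ at a fixed point of multiplier $\rho\neq1$, and $a_3/a_2^2$ at a double fixed point $z+a_2z^2+a_3z^3+\cdots$. When fixed points merge, the sum of their indices tends to the index of the limit \cite[\S 12]{M1}. The multiplicity of a fixed point is invariant under topological conjugacy.

\subsection{The Straightening Map}\label{sec_straightening}

We follow \cite[\S 1]{IK}. Consider the complex cubics $g(z)=-z^3-3Az+b$ with $(A,b)\in\C^2$; the rotation $z\mapsto iz$ makes them monic and centered. Let $\Lambda$ be the rational lamination of $g_{a_0,b_0}$, which records the rational external rays that land together. Suppose that $K(g)$ is connected, and that the rational lamination of $g$ contains $\Lambda$. Then the pairs of $\Lambda$-equivalent rays cut out two continua $K^\pm\subset K(g)$, called \emph{fibers}. For $g_{a_0,b_0}$, they are the closures of the Fatou components containing $\pm ia_0$. Each fiber contains a critical point, and $g^{\circ n}(K^\pm)=K^\mp$.

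Such a map $g$ belongs to the \emph{renormalization locus} $\hR$ if there are topological disks $V_\pm'\Subset V_\pm$ with $K^\pm\subset V'_\pm$ such that $g^{\circ n}:V'_\pm\to V_\mp$ is proper of degree two. The fibers then form the filled Julia set of this pair of maps. The pair is hybrid equivalent to a pair of polynomials $z^2+\alpha$, $z^2+\beta$, acting back and forth between two copies of $\C$. To make $(\alpha,\beta)$ unique, one fixes an external marking. This amounts to choosing one of the three fixed points of $G_{a_0,b_0}$ on $\partial K^+$, and any choice will do. We write $\hchi(g)=(\alpha,\beta)$.

\begin{theorem}[{\cite[Theorems B, C, D]{IK}}]\label{thm_IK}
The map $\hchi$ is injective. Suppose moreover that $g_{a_0,b_0}$ is \emph{primitive}, i.e., its bounded Fatou components have disjoint closures. Then $\hR$ is compact, and $\hchi(\hR)$ contains every pair whose two critical points are attracted to attracting cycles.
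\end{theorem}

The Tricorn-like set of \cite{IM5} is the real slice $\cR=\{(a,b):g_{a,b}\in\hR\}$. On it, we have $K^-=\iota(K^+)$, the map $F$ is anti-quadratic-like near $K^+$, and $\hchi(g_{a,b})=(\overline c,c)$ with $c=\chi(a,b)$.

At the center, $F$ acts on $\partial K^+$ like $\theta\mapsto-2\theta$ on $\R/\Z$, so it fixes the marked point. Thus the marking is mirror symmetric, and for all $g\in\hR$,
\begin{equation}\label{symmetry}
\hchi(g)=(\alpha,\beta)\quad\Longrightarrow\quad\hchi(\iota\circ g\circ\iota)=(\overline\beta,\overline\alpha).
\end{equation}

\subsection{The Parabolic Arcs of Period One}

For $t\neq0$, put
$$
c(t)=\frac t2-\frac1{4t^2},\qquad Q(t)=(\alpha,\beta)=\big(c(1/t),\,c(t)\big),\qquad s=t^3 .
$$
In the coordinate $x$ given by $z=t(x+\frac12)$, the return map $(z^2+\alpha)^2+\beta$ of $Q(t)$ is
$$
P_s(x)=(x+x^2)+s(x+x^2)^2=x+x^2\big(1+s(1+x)^2\big).
$$
Its only multiple fixed point is $0$. This point is triple if $s=-1$. Otherwise it is double, and
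\begin{equation}\label{model_index}
\ind(P_s,0)=\frac{2s}{(1+s)^2},\qquad\text{which equals }\frac{1}{1+\re s}\text{ when }|s|=1 .
\end{equation}

An indifferent fixed point of $f_c$ has the form $t/2$ with $|t|=1$. In this case, $c=c(t)$ and $(\overline c,c)=Q(t)$, so $f_c^{\circ2}$ is conjugate to $P_s$.

A $2$-cycle $\{z,w\}$ of $f_c$ satisfies $(\overline z-\overline w)(\overline z+\overline w)=w-z$, so $|z+w|=1$. Hence its multiplier $\rho=4z\overline w$ satisfies
\begin{equation}\label{two_cycle}
\re\rho=1-|z-w|^2 .
\end{equation}
In particular, every multiple fixed point of $f_c^{\circ2}$ is fixed by $f_c$.

\subsection{The Index at a Doubling Parameter}

The last assertion of the next lemma is the criterion of \cite[\S 9]{IM4}.

\begin{lemma}[Continuity Preserves the Index]\label{lem_index}
Let $\lambda$ be a doubling parameter of level $\tau$. Then $\chi(\lambda)=c(t)$ with $|t|=1$ and $s=t^3\neq-1$, and the unique multiple fixed point of $G_\lambda$ in $K^+$ has index $\tau$. If $\chi$ is continuous at $\lambda$, then also $\ind(P_s,0)=\tau$.
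\end{lemma}

\begin{proof}
Take $\lambda_j$ and $\rho_j$ as in Definition~\ref{def_doubling}. Hybrid conjugacies are conformal near attracting cycles. So $G_{\lambda_j}$ has distinct fixed points $z_j$ and $F_{\lambda_j}(z_j)$, with multipliers $\rho_j$ and $\overline{\rho_j}$. Along a subsequence, $z_j$ tends to a multiple fixed point $z$ of $G_\lambda$. The $g_\lambda$-cycle of $z$ attracts a critical point, so this cycle or its mirror image contains a point $x\in K^+$.

The hybrid conjugacy sends $x$ to a multiple fixed point of $f_{\chi(\lambda)}^{\circ2}$. By the previous subsection, $\chi(\lambda)=c(t)$ with $|t|=1$, the multiplicity of $x$ is two or three, and $F_\lambda(x)=x$. The last equation shows that the cycle of $x$ is its own mirror image, so it contains $z$. Thus $z$ is also fixed by $F_\lambda$, and has the same multiplicity and index as $x$.

Consequently, both $z_j$ and $F_{\lambda_j}(z_j)$ tend to $z$, and the sum of their indices tends to $\tau$. A third fixed point tending to $z$ would be simple with multiplier tending to $1$. Its index would be unbounded, whereas the sum of all three indices converges. Hence $z$ is double, $s\neq-1$, and $\ind(G_\lambda,x)=\tau$.

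Now suppose that $\chi(\lambda_j)\to c(t)$. By \eqref{two_cycle}, the two points of the $2$-cycle of $f_{\chi(\lambda_j)}$ merge, necessarily at the double fixed point of $f_{c(t)}^{\circ2}$. So this point has index $\tau$ as well.
\end{proof}

\subsection{Existence of Doubling Parameters}

Both the primitivity statement and the use of \eqref{symmetry} in Case~1 below come from \cite[\S 2]{IM5}. We include their proofs.

\begin{lemma}[All Levels Occur]\label{lem_exist}
For every $\tau>1$, there is a doubling parameter of level $\tau$.
\end{lemma}

\begin{proof}
We will use that $|\rho|<1$ if and only if $2\re\frac1{1-\rho}>1$.
\smallskip

\noindent\textbf{Case 1: $n>1$.}\quad
We first check that $g=g_{a_0,b_0}$ is primitive. The map $g^{\circ2}$ is increasing on $\R$, and its real fixed points are repelling because the critical cycle is not real. Two consecutive fixed points cannot both be repelling. So there is only one, say $x_0$, and $K(g)\cap\R=\{x_0\}$.

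For $j\in\Z/2n\Z$, let $W_j$ be the Fatou component containing $g^{\circ j}(ia_0)$. Then $\iota(W_j)=W_{j+n}$ and $F(W_j)=W_j$. The bounded Fatou components are Jordan domains, and $K(g)$ is full. So two components touch in at most one point, and no closed chain of components touches at distinct points. A point where several $W_j$ touch is therefore fixed by $F$. As $F$ reverses the cyclic order there, only two of them touch at that point.

Suppose that two bounded Fatou components touch. Since $g$ is locally injective on $J(g)$, iteration shows that $W_0$ touches some $W_k\neq W_0$. The closed chain $W_0,W_k,W_{2k},\dots$ can have only two members, so $k=n$. Then every $W_j$ touches its mirror image, necessarily at $x_0$. This gives $2n\leq2$, a contradiction.

Now choose $t$ with $|t|=1$ and $1/(1+\re t^3)=\tau$. For $c=c(t)+\epsilon^2t$ with $\epsilon>0$, the points $t/2\pm i\epsilon t^{-1/2}$ form a $2$-cycle of $f_c$. They merge at $t/2$ as $\epsilon\to0$. So the multiplier $\rho$ tends to $1$, and $2\re\frac1{1-\rho}\to\tau$ by \eqref{model_index}. Thus the cycle is attracting for small $\epsilon$, and Theorem~\ref{thm_IK} gives a unique cubic with straightening $(\overline c,c)$. By \eqref{symmetry}, this cubic is real. Conjugation exchanges its two critical points, which lie in the disjoint interiors of $K^\pm$, so $A>0$. Hence $\chi^{-1}(c)$ is defined. Since $\cR$ is compact, $\chi^{-1}(c)$ has a limit point in $\cR$ as $\epsilon\to0$, and this is a doubling parameter of level $\tau$.
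\smallskip

\noindent\textbf{Case 2: $n=1$.}\quad
Here we can compute. We have
\begin{equation}\label{formula_F}
F(\pm ia)=b\pm2ia^3,\qquad \im F(x+iy)=y(3x^2+3a^2-y^2),
\end{equation}
so $(a_0,b_0)=(1/\sqrt2,0)$. Call $(a,b)$ \emph{admissible} if $3a^2>1$ and the orbit of $ia$ is bounded and never real. We claim that every connected set of admissible parameters containing the center lies in $\cR$.

For admissible parameters, $|g'|\geq3a^2>1$ on $\R$. So $\R$ consists of a repelling fixed point and two external rays. No critical orbit meets this point, so the landing pattern of these rays and of each of their iterated preimages is locally constant. At the center, the Hubbard tree is $[-ia_0,ia_0]$, and it meets the Julia set only at $0$. Every point at which several rays land eventually maps into the tree, and the number of rays at a periodic Julia point of the tree equals its valence \cite{orsay,Po}. Hence the real rays and their preimages give all the non-trivial classes of $\Lambda$. So the fibers are defined throughout our connected set, and $ia\in K^+\subset\{\im z\geq0\}$.

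Let $V=\{\im z>-\delta,\ |z|<R\}$, with $\delta$ small and $R$ large. By \eqref{formula_F}, $V$ contains $F(ia)$ but not $F(-ia)$, and $F(\partial V)\cap\overline V=\emptyset$. So the component $V'$ of $F^{-1}(V)$ containing $ia$ satisfies $V'\Subset V$, and $F:V'\to V$ has degree two. The fiber $K^+\subset V$ is connected and $F$-invariant, so it lies in $V'$. This proves the claim.

If $\{z,w\}$ is a $2$-cycle of $g$ and $\sigma=z+w$, then subtracting and adding the equations $g(z)=w$, $g(w)=z$ turns them into
$$
zw=\sigma^2+3a^2-1,\qquad \sigma^3+(3a^2-2)\sigma+b=0 .
$$
The multiplier is $\rho=1+(3\sigma^2+3a^2-2)(3\sigma^2+12a^2-4)$. For $0\leq\xi\leq1/3$ and small $\eta\geq0$, take
$$
3a^2=2-3\xi^2+\eta^2,\qquad b=2\xi(\xi^2+\eta^2),\qquad\sigma=\xi+i\eta .
$$
This gives a $2$-cycle with $\rho=1+2i\eta(3\xi+i\eta)\big(4-(3\xi-i\eta)^2\big)$. It is not real, since $(z-w)^2=9\xi^2-4$ when $\eta=0$. For $\xi>0$, we find
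\begin{equation}\label{level_one}
\lim_{\eta\to0}2\re\frac1{1-\rho}=\frac{4+9\xi^2}{9\xi^2(4-9\xi^2)^2}.
\end{equation}
The right side tends to $\infty$ as $\xi\to0$, and equals $5/9$ at $\xi=1/3$. So it equals $\tau$ at some $\xi=\xi_0$.

Starting from the center, move along $b=0$ to $a^2=2/3$, then along $\eta=0$ to $\xi=\xi_0$, and then increase $\eta$ slightly. This path is admissible. Indeed, on the first part, $F$ maps the open segment from $0$ to $i\sqrt3a$ into itself; on the other two, a non-real parabolic or attracting cycle attracts one of the two conjugate critical points. So the path lies in $\cR$. On the last part, the $F$-orbit of $ia$ converges to an attracting cycle in $K^+$, which has period two because $\rho\notin\R$. Hence $(\xi,\eta)=(\xi_0,0)$ is a doubling parameter of level $\tau$.
\end{proof}

\section{Two Lemmas on Conjugacies}\label{sec_lemmas}

In this section, $P$ and $G$ are arbitrary. A \emph{simple parabolic family} is a germ $P_\nu(z)=z+a_2(\nu)z^2+\cdots$, holomorphic in $(\nu,z)$ near $(0,0)$, with $a_2(0)\neq0$. We recall its Fatou coordinates (see \cite[\S 10]{M1} and \cite{Sh}). In the coordinate $w=-1/(a_2(\nu)z)$, the attracting and repelling petals are
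$$
S^\pm=\{\pm\re w>R-|\im w|\},
$$
with $R$ large. For small $\nu$, there are univalent maps $\Phi^\pm_{P_\nu}$ on $S^\pm$, holomorphic in $\nu$, that conjugate $P_\nu$ to translation by $1$. They satisfy
$$
\Phi^\pm_{P_\nu}(w)=w-\big(1-\ind(P_\nu,0)\big)\log w+o(1)\qquad\text{as }w\to\infty,
$$
uniformly in $\nu$. The attracting coordinate extends by iteration to the parabolic basin, and remains holomorphic in both variables.

Let $P_\nu$ and $G_\nu$ be simple parabolic families with $\ind(P_\nu,0)=\ind(G_\nu,0)$ for all $\nu$, and let $\kappa$ be holomorphic near $\nu=0$. After enlarging $R$, we obtain conjugacies
\begin{equation}\label{sectorial}
\phi^\pm_\nu=\big(\Phi^\pm_{G_\nu}\big)^{-1}\circ\big(\Phi^\pm_{P_\nu}+\kappa(\nu)\big)
\end{equation}
from $P_\nu$ to $G_\nu$ on $S^\pm$. The logarithms cancel, so in the $w$-coordinates of the two families, both conjugacies have the form $w+\kappa(\nu)+o(1)$. In general they differ on $S^+\cap S^-$. We show that they agree if $\phi^+$ extends holomorphically along a single curve through the origin. The argument is modeled on Watson's lemma in the theory of asymptotic series.

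\begin{lemma}[Extension from One Curve]\label{lem_curve}
In this setting, let $u$ and $v$ be holomorphic near $\nu=0$, with $u(0)=0$ and $u\not\equiv0$. Suppose that $u(\nu)$ lies in the attracting petal and $\phi_\nu^+(u(\nu))=v(\nu)$, for all $\nu$ in some open set accumulating at $0$. Then for every small $\nu$, the map $\phi^+_\nu$ extends holomorphically to a neighborhood of $z=0$.
\end{lemma}

\begin{proof}
We use the coordinate $w$ in the source and $z$ in the target, so that the maps $\phi^\pm_\nu$ are bounded. After a holomorphic change of parameter, the $w$-coordinate of $u(\nu)$ is $\nu^{-m}$ for some $m\geq1$. By the identity theorem, some branch $\nu(w)=w^{-1/m}$ satisfies
\begin{equation}\label{on_curve}
\phi^+_{\nu(w)}(w)=v(\nu(w))\qquad\text{for all large }w\in S^+ .
\end{equation}

Let $O$ be the upper component of $S^+\cap S^-$. The function $\Phi^+_{G_\nu}\circ\phi^-_\nu-\Phi^+_{G_\nu}\circ\phi^+_\nu$ is defined high up in every vertical strip. It is $P_\nu$-invariant, and tends to $0$ as $\im w\to+\infty$. Hence it can be written as
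$$
\Delta(\nu,\omega),\qquad \omega=\exp\big(2\pi i\,\Phi^+_{P_\nu}(w)\big),
$$
where $\Delta$ is holomorphic near $(0,0)$ and $\Delta(\nu,0)=0$.

Continue $\nu(w)$ through $O$ into $S^-$. The function
$$
\delta(w)=\phi^-_{\nu(w)}(w)-v(\nu(w))
$$
is holomorphic and bounded on a half-plane $\re w\leq-R'$. Consider the boundary ray $w=-R'+iy$, $y\to+\infty$, which ends in $O$. There $\delta=\phi^--\phi^+$ by \eqref{on_curve}, so $|\delta|\leq C|\omega|\leq C'e^{-\pi y}$. Therefore
$$
\int_\R\frac{\log|\delta(-R'+iy)|}{1+y^2}\,dy=-\infty .
$$
A bounded holomorphic function on a half-plane with this property vanishes identically \cite[Chapter II, \S 4]{Ga}. So $\delta\equiv0$, and $\Delta(\nu(w),\omega)=0$ along the ray.

If $\Delta\not\equiv0$, write $\Delta=\omega^k\big(e(\nu)+\omega\,\Delta_1(\nu,\omega)\big)$ with $e\not\equiv0$. Along the ray, $|e(\nu(w))|$ is at least a negative power of $y$, while $\omega$ is non-zero and exponentially small. This is a contradiction. Thus $\Delta\equiv0$, and $\phi^+_\nu=\phi^-_\nu$ on $O$. The same argument applies to the lower component of $S^+\cap S^-$. So the two maps define one bounded holomorphic function on a punctured neighborhood of $z=0$, and the puncture is removable.
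\end{proof}

The second lemma says that such an extension is impossible when the degrees differ.

\begin{lemma}[Extension Forces Equal Degrees]\label{lem_degree}
Let $P$ and $G$ be polynomials of degrees $d,D\geq2$. Suppose that $K(P)$ is the closure of a Jordan domain $U$ containing all critical points of $P$. Let $\phi:U\to\C$ be holomorphic and non-constant, with $\phi\circ P=G\circ\phi$. If $\phi$ extends holomorphically to a neighborhood of a point $z_0\in\partial U$, and $\phi(z_0)\in J(G)$, then $d=D$.
\end{lemma}

\begin{proof}
The points of $\partial U=J(P)$ near which $\phi$ extends form a non-empty open subset of $J(P)$. This subset is forward invariant, because locally $\phi=G\circ\phi\circ P^{-1}$. So it is all of $J(P)$. Let $\Gamma_P$ and $\Gamma_G$ be the Green's functions. Then $\phi$ extends to $N=\{\Gamma_P<r\}$ for some $r>0$. The function $h=\Gamma_G\circ\phi$ is continuous and subharmonic on $N$, and $h\circ P=Dh$ near $K(P)$. Being bounded on $K(P)$, it vanishes there.

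Let $T$ be a rotation of the annulus $N\setminus K(P)$, in the B\"ottcher coordinate, by a $d^k$-th root of unity. Then $P^{\circ k}\circ T=P^{\circ k}$. So $G^{\circ k}\circ\phi\circ T=G^{\circ k}\circ\phi$ near $K(P)$, and hence on the whole annulus. This gives $h\circ T=h$. These rotations are dense, so $h$ is constant on each equipotential of $P$.

If $h$ vanished on an equipotential, it would vanish inside it. As $\phi$ is open, $\phi(z_0)$ would then be an interior point of $K(G)$. So $h$ is positive, and therefore harmonic, on the annulus. It follows that $h$ is a positive multiple of $\Gamma_P$. Since $\Gamma_P\circ P=d\,\Gamma_P$, we get $d=D$.
\end{proof}

\begin{remark}
Spreading an extension along $\partial U$ by the functional equation is also a step in \cite{IM4,IM5}. In our application, the equality of degrees could then be deduced from \cite[Theorem~1]{I2}. The proof above uses instead the familiar fact that grand orbits are dense in equipotentials (compare \cite{MS}).
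\end{remark}

\section{Straightening Changes the Index}\label{sec_index}

Fix one of the three branches of $t=s^{1/3}$ on $\C\setminus(-\infty,0]$, and write $Q_s=Q(t)$. We will move $s$ off the unit circle. Complex deformations of parabolic arcs were introduced in \cite{Sa2}; we need to continue them as far as $s=4$.

\subsection{Complexifying a Parabolic Arc}

The critical values of $P_s$ are
$$
u_1=\frac{s-4}{16}\qquad\text{and}\qquad u_2=-\frac1{4s}.
$$
The set of $s\in\C\setminus(-\infty,0]$ for which both lie in the parabolic basin of $0$ is open. Its component $\Omega_0$ containing $s=1$ includes the following sets.
\begin{itemize}
\item The arc $\{|s|=1,\ s\neq-1\}$. Here $u_2$ and $u_1$ correspond to $c$ and $f_c(c)$, with $c=c(t)$.
\item The interval $[1,4)$. Here $u_1,u_2\in(-1,0)$, and $x<P_s(x)<0$ on $(-1,0)$.
\item A small disk $B=\{|s-4+r|<r\}$. Here $u_1$ lies in the attracting petal, and $u_2$ is close to $-1/16$, which lies in the basin for $P_4$.
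\end{itemize}

Let $\Omega$ be the set of $s\in\Omega_0$ for which the orbits of $u_1$ and $u_2$ are disjoint. At the other points of $\Omega_0$, the holomorphic function $\Phi^+_{P_s}(u_1)-\Phi^+_{P_s}(u_2)$ is an integer. This function is not constant. It equals $0$ at $s=2$, where $u_1=u_2$. It equals $1/2$ at $s=1$, where $P_1$ is the second iterate of $x+x^2$ and $u_1=u_2+u_2^2$. So $\Omega_0\setminus\Omega$ is closed and discrete in $\Omega_0$, and both $\Omega$ and $B\cap\Omega$ are open and connected. Moreover, $\Omega$ contains $\{|s|=1,\ s\neq-1\}$, because there the $f_c$-orbit of $c$ is infinite.

On $\Omega$, the critical points of $P_s$ are distinct and their orbit relations do not change. By \cite[\S 7]{MS}, this implies that the maps $P_s$ are conjugate by a holomorphic motion of $\C$ over a neighborhood of each point of $\Omega$. Since $J(P_1)$ is a Jordan curve, $K(P_s)$ is the closure of a Jordan domain $U_s$, the parabolic basin, for all $s\in\Omega$.

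\begin{lemma}[Holomorphic Family of Cubics]\label{lem_family}
If $Q_s\in\hchi(\hR)$ for one $s\in\Omega$, then this holds for all $s\in\Omega$, and $g_s=\hchi^{-1}(Q_s)$ is holomorphic in $s$. If $\phi_s:K(P_s)\to K^+$ is the hybrid conjugacy from $P_s$ to $G_s$, then the points
$$
x_s=\phi_s(0),\qquad v_1=\phi_s(u_1),\qquad v_2=\phi_s(u_2)
$$
are holomorphic in $s$ as well.
\end{lemma}

\begin{proof}
Take a disk in $\Omega$ over which there is a holomorphic motion $h_s$ as above. Suppose that $Q_{s_0}=\hchi(g)$ for some $s_0$ in this disk, and take $s_0$ as the base point. By continuity in $s$, the map $h_s$ commutes with the symmetry $z\mapsto-z$ and respects markings. So it induces a marked conjugacy from $Q_{s_0}$ to $Q_s$.

The interior of $K^+$ is a Fatou component of $g$ with first return map $G$. Carry the Beltrami coefficient of $h_s|_{U_{s_0}}$ to it by $\phi_{s_0}$. Spread the result over the parabolic basin of $g$ by pulling back, and extend it by zero. Let $\psi_s(z)=z+O(1/z)$ solve the resulting Beltrami equation. Then $\psi_s\circ g\circ\psi_s^{-1}$ is a cubic of our family, holomorphic in $s$. As $\psi_s$ preserves external rays, this cubic lies in $\hR$, with fibers $\psi_s(K^\pm)$. Its straightening is $Q_s$, because the Julia sets involved are geometrically finite and so have zero area. Its three distinguished points are the $\psi_s$-images of those of $g$.

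Hence the condition $Q_s\in\hchi(\hR)$ is open and closed in $\Omega$. The local families agree, since $\hchi$ is injective.
\end{proof}

Note that $x_s$ is a double fixed point of $G_s$. If $c^\pm\in K^\pm$ are the two critical points of $g_s$, then $v_1=G_s(c^+)$ and $v_2=g_s^{\circ n}(c^-)$.

\subsection{The Two Index Functions Differ}

\begin{proposition}\label{prop_index}
For the family of Lemma~\ref{lem_family}, the holomorphic function $\ind(G_s,x_s)-\ind(P_s,0)$ does not vanish identically on $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $\ind(G_s,x_s)=2s/(1+s)^2$ on $\Omega$.
\smallskip

\noindent\textbf{Step 1: The family extends across $s=4$.}\quad
The triples $(A,b,x)$ with $G(x)=x$ and $G'(x)=1$ form an algebraic set. It has dimension at most one, since each cubic has finitely many such $x$, and cubics near $-z^3$ have none. The map $s\mapsto(g_s,x_s)$ takes its values in one irreducible component. By our assumption, the index is a non-constant rational function on this curve. So $A$, $b$, $x_s$, and with them $v_1$, $v_2$, are algebraic functions of $2s/(1+s)^2$, and thus of $s$. They are bounded, because the cubic connectedness locus is compact.

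By Puiseux's theorem, after shrinking $B$, these functions agree on $B\cap\Omega$ with holomorphic functions of $\nu=(4-s)^{1/m}$, for some $m\geq1$, that are defined on a full neighborhood of $\nu=0$. We mark their values at $\nu=0$ by a star.
\smallskip

\noindent\textbf{Step 2: The point $x_*$ is a double fixed point of $G_*$, and its basin contains $v_2^*$.}\quad
Let $s\in\Omega$ be real and tend to $4$ from below. Then $U_s$ contains the disk of radius $|u_1|$ about $u_1$, and $P_s(u_1)-u_1=O(u_1^2)$. The maps $\phi_s$ are uniformly bounded, so Cauchy's estimate gives
$$
G_s(v_1)-v_1=\phi_s(P_s(u_1))-\phi_s(u_1)=O(u_1)\to0 .
$$
Thus $v_1^*$ is fixed by $G_*$, and one critical orbit of $g_*$ is finite. Every cycle of petals attracts an infinite critical orbit. So the parabolic cycle of $x_*$ has only one cycle of petals, and it attracts $v_2^*$.

Let $p$ be the period of $x_*$ under $g_*$, and let its multiplier be a primitive $q$-th root of unity. There are then $q$ attracting petals at $x_*$, so $x_*$ has multiplicity $q+1$ for $G_*$. For $s\in B\cap\Omega$ near $4$, the points $g_s^{\circ pj}(x_s)$, $0\leq j<q$, are double fixed points of $G_s$ close to $x_*$. They are distinct. Indeed, an iterate of $g_s$ fixing $x_s$ commutes with $G_s$, so a comparison of quadratic terms shows that its derivative at $x_s$ is $1$; but $(g_*^{\circ pj})'(x_*)\neq1$ for $0<j<q$. Hence $2q\leq q+1$, so $q=1$ and $x_*$ is double.

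Under $G_*$, the point $v_2^*$ lies in the basin of some $g_*^{\circ j}(x_*)$. Since this is a double fixed point, $v_2$ lies in the basin of $g_s^{\circ j}(x_s)$ for $s\in B\cap\Omega$ near $4$. But $v_2$ is attracted to $x_s$. So $g_*^{\circ j}(x_*)=x_*$.
\smallskip

\noindent\textbf{Step 3: The contradiction.}\quad
Translate $x_s$ to $0$. By Steps 1 and 2, $P_s$ and $G_s$ are simple parabolic families in $\nu$ with equal indices, and
$$
\kappa=\Phi^+_{G_s}(v_2)-\Phi^+_{P_s}(u_2)
$$
is holomorphic near $\nu=0$. For $s\in B\cap\Omega$, the conjugacy $\phi_s$ is conformal on $U_s$ and sends $u_2$ to $v_2$. By uniqueness of Fatou coordinates, it agrees on the attracting petal with the map $\phi_\nu^+$ of \eqref{sectorial}. It also sends $u_1=-\nu^m/16$ to $v_1$, which is holomorphic at $\nu=0$.

By Lemma~\ref{lem_curve}, for $s\in B\cap\Omega$ near $4$, the restriction of $\phi_s$ to the petal extends holomorphically to a neighborhood of $0$. As $U_s$ is a Jordan domain, the extension agrees with $\phi_s$ on all of $U_s$ near $0$. It sends $0$ to the parabolic point $x_s\in J(G_s)$. Lemma~\ref{lem_degree} now gives $4=\deg P_s=\deg G_s=9^n$, which is false.
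\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Doubling parameters of all levels $\tau>1$ exist by Lemma~\ref{lem_exist}. By Lemma~\ref{lem_index}, a doubling parameter determines its level. This proves (1).

For (2), consider those branches of $s^{1/3}$ to which Lemma~\ref{lem_family} applies. Let $Z$ be the set of $s\neq-1$ on the unit circle such that $\ind(G_s,x_s)=\ind(P_s,0)$ for one of these branches. By Proposition~\ref{prop_index}, $Z$ can accumulate only at $-1$. So the set
$$
E=\Big\{\frac1{1+\re s}:s\in Z\Big\}
$$
meets each bounded interval in a finite set.

Let $\lambda$ be a doubling parameter of level $\tau$ at which $\chi$ is continuous. By Lemma~\ref{lem_index}, $\hchi(g_\lambda)=Q_s$ for some branch and some $s\neq-1$ on the unit circle. Thus $g_\lambda=g_s$, and the same lemma gives $\ind(G_s,x_s)=\tau=\ind(P_s,0)$. Hence $s\in Z$ and $\tau\in E$.
\end{proof}

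\end{document}
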